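\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Set}{\operatorname{Set}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kb}{\bar{\mathcal{K}}}
\newcommand{\SC}{\mathcal{S}_C}
\newcommand{\SX}{\mathcal{S}_X}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PG}{\mathcal{PG}}

\title{Ptolemaic Graphs, Oriented Trees,\\ and a Short Enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bahrani and Lumbroso (2016) counted ptolemaic graphs by giving grammars
for their split-decomposition trees.

We give a short proof of these grammars, rooted and unrooted, labeled and
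unlabeled, that does not use the split-decomposition. An alternating sum
over cliques shows that the clique intersections of a connected ptolemaic
graph form an oriented tree, a fact due to Uehara and Uno. The trees that
arise are described by a condition on degrees alone, so two equations
count them.

The same trees also give the split-decomposition characterization of
ptolemaic graphs.
\end{abstract}

\section*{Introduction}

Ptolemaic graphs~\cite{KC} are defined by an inequality on distances.
They can also be defined by excluding two kinds of induced
subgraphs~\cite{Ho}:
\begin{enumerate}
\item \emph{holes}, the cycles of length at least four;
\item the \emph{gem}, a path on four vertices together with a fifth vertex
  adjacent to all of them.
\end{enumerate}
Neither description says how many there are. Bahrani and
Lumbroso~\cite[\S4]{BL} settled this question, following the method of
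Chauve, Fusy and Lumbroso~\cite{CFL}. Their main result is a pair of
grammars, restated below as Theorems~\ref{thm:rooted}
and~\ref{thm:unrooted}.

Their proof starts from two structure theorems: the uniqueness of the
reduced split-decomposition tree, and the total decomposability of
distance-hereditary graphs~\cite{Cu,GP}. It translates an induced $C_4$
into a forbidden path of unbounded length in that tree. It then builds a
grammar on four classes that keeps track of such paths, and unroots it by
a case analysis on the types of nodes and edges.

\subsection*{Clique intersections and oriented trees.}

We replace all of these steps by one bijection. Order by inclusion the
single vertices of a graph and the nonempty intersections of its maximal
cliques. For a connected ptolemaic graph the Hasse diagram is a tree, and
the trees obtained are exactly the oriented trees in which every node other
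than a source has in-degree at least~2 and out-degree different from~1.
This condition involves one node at a time, and no arc can be reversed by
a symmetry, so both grammars can be read off directly. Apart from
Howorka's characterization, on which~\cite{BL} also relies, we need only
three textbook facts about chordal graphs and trees.

The tree itself is not new. Uehara and Uno~\cite{UU} proved that the
clique intersections of a ptolemaic graph are laminar inside each clique
and form a tree. An equivalent result for hypergraphs goes back to
Fagin~\cite{Fa}, as explained in~\cite{ACF}. Tran and Uehara~\cite{TU}
used the tree to list ptolemaic graphs algorithmically. Huber, Moulton and
Scholz~\cite{HMS} deduced from~\cite{UU} that connected ptolemaic graphs
are the ``shared ancestry graphs'' of oriented trees, and proved a
uniqueness theorem for related labeled networks. Our two maps $H(G)$ and
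$G(T)$ are small variants of theirs. We assume none of these results. What
we add, to our knowledge, is the counting proof that the diagram is a tree
(Lemma~\ref{lem:tree}) and the derivation of the grammars from it.

\subsection*{Outline of paper.}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:char} proves the
lemmas behind the bijection, and Section~\ref{sec:ptol} derives the
grammars. Appendix~\ref{app:split}, which the enumeration does not use,
recovers the split-decomposition characterization given in~\cite{BL}.

\section{Definitions and Preliminaries}\label{sec:prelim}

\subsection{Graph definitions.}

Graphs are finite, simple and nonempty. A \emph{clique} is a nonempty set
of pairwise adjacent vertices, and a graph is \emph{chordal} if it has no
hole.

\begin{definition}
A connected graph is \emph{ptolemaic} if its distance satisfies
\[
  d(u,v)\,d(w,x)\le d(u,w)\,d(v,x)+d(u,x)\,d(v,w)
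\]
for all vertices $u,v,w,x$. By Howorka~\cite{Ho}, this is equivalent to
being chordal and distance-hereditary, and also to being chordal with no
induced gem. We work with the last form.
\end{definition}

The three textbook facts are the following~\cite[Ch.~4]{Go}.
\begin{itemize}
\item[(F1)] A chordal graph has a \emph{simplicial} vertex, that is, one
  whose neighbors are pairwise adjacent (Dirac).
\item[(F2)] Pairwise intersecting subtrees of a tree have a common node.
\item[(F3)] The intersection graph of a family of subtrees of a tree is
  chordal.
\end{itemize}

\subsection{Oriented trees.}

An \emph{oriented tree} is a tree whose edges, called \emph{arcs}, have
been given directions. Its \emph{sources} are the nodes of in-degree~0 and
its \emph{sinks} are the nodes of out-degree~0. We write $s\le t$ if there
is a directed path, possibly of length zero, from $s$ to $t$. Paths in a
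tree are unique, so the tree is the Hasse diagram of this order.

\begin{definition}\label{def:adm}
An \emph{admissible tree} on a set $V$ is an oriented tree $T$ whose set of
sources is $V$, and in which every other node has in-degree at least~2 and
out-degree different from~1. Only the sources are labeled, and the size of
$T$ is $|V|$.

For a node $t$, let $L(t)=\{v\in V: v\le t\}$, which is nonempty. The graph
$G(T)$ has vertex set $V$, and two distinct vertices are adjacent when some
$L(t)$ contains both.
\end{definition}

\begin{definition}
A \emph{cell} of a graph $G$ is a set consisting of one vertex, or a
nonempty intersection of one or more maximal cliques. A cell $Y$
\emph{covers} a cell $X$ if $X\subsetneq Y$ and no cell lies strictly
between them. The digraph $H(G)$ has the cells as nodes, and an arc
$X\to Y$ whenever $Y$ covers $X$. We identify the cell $\{v\}$ with $v$.
\end{definition}

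For example, if $G$ consists of the two triangles $acd$ and $bcd$, then
$H(G)$ has the arcs $c\to cd\leftarrow d$ and
$a\to acd\leftarrow cd\to bcd\leftarrow b$.

\subsection{Decomposable structures.}

We write $\Z$ for an atom and $1$ for the empty structure, and use the
usual operations $+$, $\times$ and $\Set$. A subscript on $\Set$ restricts
the number of components. Classes are species~\cite{BLL}: an equality is a
bijection that commutes with relabeling. It therefore holds for both
labeled and unlabeled counting, with sets read as multisets in the second
case. Negative terms are understood as moved to the other side, and a
summand common to both sides may be cancelled.

\section{Characterization \& Forbidden Subgraphs}\label{sec:char}

\subsection{Elementary lemmas.}

The first lemma is the known Euler relation for chordal graphs (see for
instance~\cite{Mc}). The second is the dissymmetry
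theorem~\cite[\S4.1]{BLL} in the easy case of oriented trees. Give each
clique $C$ the \emph{weight} $(-1)^{|C|-1}$.

\begin{lemma}\label{lem:euler}
The cliques of a connected chordal graph have total weight~$1$. In
particular, so do the nonempty subsets of any one clique.
\end{lemma}

\begin{proof}
This is clear for one vertex. Otherwise delete a simplicial vertex $v$,
which leaves a connected chordal graph. The cliques lost are the sets
$\{v\}\cup S$ with $S\subseteq N(v)$. Their total weight is
$\sum_S(-1)^{|S|}=0$, because $N(v)\ne\emptyset$. Conclude by induction.
\end{proof}

\begin{lemma}\label{lem:dissym}
Let $\T$ be a class of oriented trees, and let $\T_{\mathrm{node}}$ and
$\T_{\mathrm{arc}}$ consist of these trees with a marked node and a marked
arc. Then $\T_{\mathrm{node}}=\T+\T_{\mathrm{arc}}$.
\end{lemma}

\begin{proof}
The center of a tree is a node or an arc. Let $o$ be that node, or the head
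of that arc. Match $o$ with the unmarked tree, and every other node with
the first arc on its path to $o$. This is a bijection, and it commutes with
isomorphisms.
\end{proof}

\subsection{From graphs to trees.}

\begin{lemma}[{cf.~\cite{UU}}]\label{lem:disjoint}
In a ptolemaic graph, the cells covered by a given cell $Y$ are pairwise
disjoint.
\end{lemma}

\begin{proof}
Suppose that two of them, $X$ and $X'$, share a vertex $a$. Neither
contains the other, so choose $b\in X\setminus X'$ and
$c\in X'\setminus X$. The vertices $a,b,c$ lie in $Y$ and so form a
triangle.

Since $|X|\ge2$, the cell $X$ is an intersection of maximal cliques, and
one of them misses $c$. Being maximal, that clique contains a vertex $d$
not adjacent to $c$. Thus $d\notin\{a,b,c\}$, and $d$ is adjacent to $a$
and $b$. Symmetrically, some $e\notin\{a,b,c\}$ is adjacent to $a$ and $c$
but not to $b$; in particular $e\ne d$. If $d$ and $e$ are adjacent, then
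$d,b,c,e$ form a hole. If they are not, these four vertices and $a$ induce
a gem.
\end{proof}

\begin{lemma}\label{lem:tree}
If $G$ is a connected ptolemaic graph, then $H(G)$ is an admissible tree
and $G(H(G))=G$.
\end{lemma}

\begin{proof}
A nonempty intersection of cells is a cell, so every clique $C$ lies in a
smallest cell. That cell is $Y$ exactly when $C$ is contained in $Y$ but in
none of the cells covered by $Y$. These cells are disjoint by
Lemma~\ref{lem:disjoint}, so by Lemma~\ref{lem:euler} the cliques whose
smallest cell is $Y$ have total weight $1-\operatorname{indeg}(Y)$. Summing
over $Y$ and using Lemma~\ref{lem:euler} again,
\[
  1=\sum_Y\bigl(1-\operatorname{indeg}(Y)\bigr)
   =\#\{\text{nodes of }H(G)\}-\#\{\text{arcs of }H(G)\}.
\]
Each cell is reached from each of its vertices by a directed path, and
adjacent vertices lie in a common cell. Hence $H(G)$ is connected, and so
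it is a tree.

Its sources are the single vertices. Any other cell $Y$ is the union of the
cells it covers, so it covers at least two. If $Y$ were covered by exactly
one cell $Y'$, then every maximal clique containing $Y$ would contain $Y'$,
and so would their intersection $Y$, which is absurd. Thus $H(G)$ is
admissible. Finally $L(Y)=Y$ for every cell, so $G(H(G))=G$.
\end{proof}

\subsection{From trees to graphs.}

Let $T$ be an admissible tree. For a source $v$, the nodes $t\ge v$ form a
subtree $U(v)$ whose arcs all point away from $v$, and $G(T)$ is the
intersection graph of these subtrees. If $C$ is a clique of $G(T)$, then
$\bigcap_{v\in C}U(v)$ is nonempty by (F2). As a subtree of some $U(v)$, it
has a least node $t_C$. So for every node $t$,
\begin{equation}\label{eq:least}
  C\subseteq L(t)\iff t_C\le t .
\end{equation}

\begin{lemma}\label{lem:graph}
The graph $G(T)$ is connected and ptolemaic.
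\end{lemma}

\begin{proof}
The cliques $L(s)$ and $L(t)$ meet for every arc $s\to t$, so $G(T)$ is
connected. It is chordal by (F3). Suppose that a path $d,b,c,e$ and a
vertex $a$ induce a gem. By~\eqref{eq:least}, both $t_{ab}$ and $t_{ac}$
lie on the directed path from $a$ to $t_{abc}$. By symmetry we may assume
$t_{ab}\le t_{ac}$. Then $b\le t_{ab}\le t_{ac}\le t_{ace}$, so $b$ is
adjacent to $e$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:unique}
The map $t\mapsto L(t)$ is an isomorphism from $T$ to $H(G(T))$.
\end{lemma}

\begin{proof}
First, $t_{L(s)}=s$ for every node $s$. Otherwise $t_{L(s)}<s$, so
$L(s)\subseteq L(s')$ for some in-neighbor $s'$ of $s$. But $s$ has a
second in-neighbor $s''$, and a source in $L(s'')$ would reach $s$ by two
different paths. Now~\eqref{eq:least} gives
\[
  L(s)\subseteq L(t)\iff s\le t .
\]
It remains to show that the sets $L(t)$ are exactly the cells.

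The sources give the single vertices. Every clique lies in some $L(t)$, so
the sinks give exactly the maximal cliques. If $C=L(s)\cap L(t)$ is
nonempty, then $t_C\le s$ and $t_C\le t$, so $C=L(t_C)$. Hence every cell
has the form $L(t)$.

Conversely, a node $t$ that is neither a source nor a sink has two
out-neighbors $t'$ and $t''$. A subtree $U(v)$ containing both also
contains $t$, so $L(t)=L(t')\cap L(t'')$. By induction down from the sinks,
$L(t)$ is an intersection of maximal cliques.
\end{proof}

\section{Ptolemaic graphs}\label{sec:ptol}

\subsection{Characterization.}

\begin{theorem}\label{thm:bij}
The maps $G\mapsto H(G)$ and $T\mapsto G(T)$ are inverse bijections between
the connected ptolemaic graphs on $V$ and the admissible trees on $V$. They
commute with relabeling.
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lem:tree}, \ref{lem:graph} and~\ref{lem:unique}.
\end{proof}

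Let $\cP$ be the class of connected ptolemaic graphs, and $\cP_\bullet$ the
class of these graphs rooted at a vertex. The grammars of~\cite{BL}
generate the graphs with at least three vertices, whose classes we denote
by $\PG$ and $\PG_\bullet$. Thus
\[
  \cP=\Z+\Set_2(\Z)+\PG,\qquad \cP_\bullet=\Z+\Z\times\Z+\PG_\bullet .
\]

\subsection{Rooted grammar.}

\begin{theorem}[Bahrani and Lumbroso~\cite{BL}]\label{thm:rooted}
We have $\PG_\bullet=\Z\times(\SC+\SX+\K)$, where
\begin{align*}
  \SC&=\Set_{\ge2}(\Z+\K+\SX),\\
  \SX&=(\Z+\Kb)\times\Set_{\ge1}(\Z+\K+\SX),\\
  \K &=\SC\times\Set_{\ge1}(\Z+\SX)+\Set_{\ge2}(\Z+\SX),\\
  \Kb&=\Set_{\ge2}(\Z+\SX).
\end{align*}
\end{theorem}

Each rule assembles an object from at least two pieces, so the system has
only one solution without objects of size zero.

\begin{proof}
A \emph{branch} is an oriented tree with an extra half-arc at one node, its
\emph{root}, which satisfies Definition~\ref{def:adm} when the half-arc is
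counted in the degrees. Let $\A$ be the class of branches whose half-arc
enters the root, and $\B$ the class of those whose half-arc leaves it.
Every branch contains a source, and so has positive size. Deleting a node
from a tree or a branch leaves an $\A$-branch for each of its out-arcs and
a $\B$-branch for each of its in-arcs. These can be chosen independently,
since admissibility is checked one node at a time.

The root of an $\A$-branch has at least one more in-arc, and either no
out-arc or at least two. The root of a $\B$-branch is either a source, with
any number of further out-arcs, or has at least two in-arcs and at least
one more out-arc. By Theorem~\ref{thm:bij}, a rooted graph is an admissible
tree with a marked source. Therefore
\begin{align}
  \A&=\Set_{\ge1}(\B)\times\bigl(1+\Set_{\ge2}(\A)\bigr),\label{eq:A}\\
  \B&=\Z\times\Set(\A)+\Set_{\ge2}(\B)\times\Set_{\ge1}(\A),\label{eq:B}\\
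  \cP_\bullet&=\Z\times\Set(\A).\label{eq:rooted}
\end{align}

The stated grammar is this one under other names. Define
\begin{align*}
  \SC&=\Set_{\ge2}(\A), & \SX&=(\Z+\Kb)\times\Set_{\ge1}(\A),\\
  \Kb&=\Set_{\ge2}(\B), & \K&=\SC\times\Set_{\ge1}(\B)+\Kb .
\end{align*}
Then~\eqref{eq:B} says $\B=\Z+\SX$, and~\eqref{eq:A} says
$\A=\B+\K=\Z+\K+\SX$. Substituting these into the four definitions gives
the four rules. Finally, \eqref{eq:rooted} becomes
$\cP_\bullet=\Z\times(1+\Z+\K+\SX+\SC)$.
\end{proof}

\subsection{Unrooted grammar.}

\begin{theorem}[Bahrani and Lumbroso~\cite{BL}]\label{thm:unrooted}
With the classes of Theorem~\ref{thm:rooted}, we have
\[
  \PG=\T_K+\T_S+\T_{S-S}-\T_{S\to S}-\T_{S-K},
\]
where
\begin{align*}
  \T_K&=\SC\times\Set_{\ge2}(\Z+\SX)+\Set_{\ge3}(\Z+\SX),
     & \T_{S-S}&=\Set_2(\SX),\\
  \T_S&=\SC\times(\Z+\Kb),
     & \T_{S\to S}&=\SX\times\SX,\\
  \T_{S-K}&=\K\times\SX+\Kb\times\SC .
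\end{align*}
\end{theorem}

\begin{proof}
An admissible tree with a marked arc is a pair in $\A\times\B$. A marked
node is either a source, or has in-degree at least~2 and out-degree
different from~1. So Lemma~\ref{lem:dissym} and Theorem~\ref{thm:bij} give
\begin{equation}\label{eq:unrooted}
  \cP=\Z\times\Set(\A)
      +\Set_{\ge2}(\B)\times\bigl(1+\Set_{\ge2}(\A)\bigr)-\A\times\B .
\end{equation}
Again it remains only to rename. The three terms on the right are
\begin{gather*}
  \Z+\Z\times\A+\Z\times\SC,\\
  \Set_2(\Z)+\Z\times\SX+\T_{S-S}+\Set_{\ge3}(\B)+\Kb\times\SC,\\
  \Z\times\A+\Z\times\SX+\K\times\SX+\T_{S\to S}.
\end{gather*}
Hence $\PG=\T_S+\T_{S-S}-\T_{S\to S}+\Set_{\ge3}(\B)-\K\times\SX$, and the
last two terms equal $\T_K-\T_{S-K}$.
\end{proof}

As a check, in the unlabeled case \eqref{eq:A} and~\eqref{eq:B} give the
counts $1,2,7,27,114$ for $\A$ and $1,1,4,15,63$ for $\B$. Then
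\eqref{eq:rooted} gives $1,1,3,10,40,168$ and~\eqref{eq:unrooted} gives
$1,1,2,5,14,47$, in agreement with the tables of~\cite{BL}.

\section{Conclusion}

Equations \eqref{eq:A}--\eqref{eq:unrooted} contain the whole enumeration
of ptolemaic graphs, with two auxiliary classes in place of four.

They extend the classical enumeration of connected graphs by
blocks~\cite[\S4.2]{BLL}: for a block graph, $H(G)$ is the incidence tree
of vertices and blocks. That classical theory already counts the other
families in~\cite{BL}, which we have therefore left aside. If $\mathcal D$
is the species of allowed blocks and $\mathcal D'$ its derivative, it gives
$\A=\mathcal D'(\B)$ and $\B=\Z\times\Set(\A)$, and the connected graphs
form the class $\B+\mathcal D(\B)-\A\times\B$. Block graphs, 2,3-cacti,
3-cacti and 4-cacti correspond to $\mathcal D=\Set_{\ge2}$,
$\Set_2+\Set_3$, $\Set_3$ and $\Set_2\circ\Set_2$.

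\appendix

\section{The Split-Decomposition Characterization}\label{app:split}

The grammars in~\cite{BL} are derived from Theorem~\ref{thm:split} below,
which is attributed there to Paul as a statement without proof. We deduce
it from Theorem~\ref{thm:bij}.

In a \emph{graph-labeled tree}, each internal node carries a graph whose
vertices, the \emph{markers}, correspond to the edges at that node. A path
is \emph{alternated} if it uses two adjacent markers at each node it passes
through. The \emph{accessibility graph} has the leaves as vertices, two of
them being adjacent when the path between them is alternated. In a
\emph{clique-star tree} every label is a complete graph or a star; a star
has a \emph{center} and \emph{extremities}. A \emph{center-center path} is
an alternated path between two star-nodes that is attached to each of them
at its center.

A graph-labeled tree is \emph{reduced} if its internal nodes have degree at
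least~3, no edge joins two clique-nodes, and no edge joins a center to an
extremity. Cunningham's theorem~\cite{Cu,GP} says that a connected graph on
at least three vertices is the accessibility graph of exactly one reduced
tree whose labels are complete graphs, stars or prime graphs (graphs
without a split). This is its \emph{reduced split-decomposition tree}. We
use Cunningham's theorem only here, where the statement itself requires it.

\begin{theorem}[\cite{BL}]\label{thm:split}
A connected graph on at least three vertices is ptolemaic if and only if
its reduced split-decomposition tree is a clique-star tree without
center-center paths.
\end{theorem}

\begin{proof}
$[\Rightarrow]$ Write the graph as $G(T)$ with $T$ admissible, and
\emph{expand} $T$ as follows. Replace each source by a leaf, and each other
node by a clique-node with one marker per in-arc. If the node has out-arcs,
add a star-node with one extremity per out-arc, and join its center to the
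leaf or to an extra marker of the clique-node. Each arc becomes an edge
from an extremity to a clique marker.

A path between leaves fails to be alternated exactly when it uses two
extremities of one star, that is, two out-arcs of one node of $T$. The path
between two sources avoids this exactly when it goes forward along arcs and
then backward, that is, when the sources have a common upper bound. So the
accessibility graph is $G(T)$. An alternated path leaving a star through
its center follows arcs backward: it enters each later star at an extremity
and can leave only through the center. So there is no center-center path.

Now suppress the nodes of degree~2, which changes neither property. They
are the stars of the sources of out-degree~1 and the cliques of the sinks
of in-degree~2. Afterwards each center is still joined to a leaf or a
clique-node, and each clique-node only to leaves and star-nodes. The tree
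is therefore reduced, and by uniqueness it is the reduced
split-decomposition tree.

$[\Leftarrow]$ Take a reduced clique-star tree without center-center paths.
Each center is joined to a leaf or a clique-node, and each clique-node to
at most one center. Next to every leaf that is not joined to a center,
insert a two-marker star whose center faces the leaf. Then insert a
two-marker clique-node in every edge between two extremities. The
accessibility graph is unchanged, and every edge not incident to a center
now joins an extremity to a clique-node. Orient these edges toward the
clique-node, and contract all the others.

Each node of the resulting oriented tree $T$ comes from a leaf with a star,
a lone clique-node, or a clique-node with a star. In the first case it is a
source, and in the second a sink of in-degree at least~2. In the third case
both parts belong to the original tree, so the in-degree and out-degree are
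both at least~2. Thus $T$ is admissible. The tree we contracted is the
expansion of $T$, so its accessibility graph is $G(T)$, which is ptolemaic
by Lemma~\ref{lem:graph}.
\end{proof}

\end{document}
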